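# Entanglement growth in disordered spin chains is set by the slowest allowed sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the random-field Heisenberg chain indicate that entanglement grows linearly at weak disorder, and that it shares its dynamical exponent with the information front. We study these statements analytically in the thermodynamic limit. At every disorder strength, we prove that the largest entanglement that can be generated in time $t$ is almost surely $vt+o(t)$, where $v$ is the *minimum* velocity over all field configurations allowed by the disorder law. Thus $v$ depends only on the support of the law, and for box disorder a single threshold separates linear from sublinear growth. At infinite temperature, $v$ is bounded by the front velocity of any one allowed sample. Every unbounded law has $v=0$. Gaussian fields of arbitrarily small variance $W^2$ limit the entanglement entropy to $t^{1-cW^2}$ for every initial product state. Finally, we give a Heisenberg chain with short-range correlated fields whose Lieb-Robinson cone is linear while its entanglement exponent is strictly below one.

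*Introduction.* — In a chain with short-range interactions, a local perturbation is felt only inside the Lieb-Robinson (LR) cone [1]. How much of this cone the dynamics fills is commonly measured by the out-of-time-order correlator (OTOC) and by the entanglement entropy (EE) after a quench. The EE grows linearly in clean nonintegrable chains [2], and sublinear growth was observed in disordered ones [3]. Luitz and Bar Lev [4] compared the two probes in the random-field Heisenberg chain with up to 31 spins. They found a ballistic front and linear EE growth at weak disorder, power laws at stronger disorder, and equal exponents in both regimes.

Slow dynamics is usually attributed to rare insulating regions [5]. Nahum, Ruhman and Huse [6] assigned an entanglement rate to each such region and postulated that the EE follows a minimal cut. If rates below $\epsilon$ have probability $\epsilon^a$, their model gives the EE exponent $a/(1+a)$, although the front is ballistic for $a>1$. They supported this picture with random circuits and numerics, but did not derive it for a Hamiltonian.

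Rigorous results have required strong or very broad disorder, or restricted energies. Sub-ballistic LR bounds hold for broadly distributed weak bonds [7] and for fields with tails $y^{-a}$, $a<1$ [8]. At strong disorder, De Roeck, Giacomin, Huveneers and Prośniak constructed rare fully localized segments and excluded normal heat conduction [9]. Logarithmic light cones have been proved at strong disorder under a level-spacing assumption, or with very heavy-tailed bonds [10], and in fixed energy intervals [11]. None of these results covers weak, thin-tailed disorder at infinite temperature.

In this work we obtain an exact variational formula for the entanglement velocity, valid at all disorder strengths and without a phenomenological assumption (Theorem 1). We then bound this velocity by the slowest allowed OTOC front (Theorem 2), prove sublinear growth at arbitrarily weak disorder (Theorem 3), and separate the entanglement and light-cone exponents (Theorem 4).

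*Model.* — We consider the spin-$\frac12$ chain

$$H=\sum_i \mathbf S_i\cdot\mathbf S_{i+1}+\sum_i h_iS_i^z .\tag{1}$$

Except in Theorem 4, the $h_i$ are independent with a common law $\mu$, whose support we call $\Sigma$. The *box law* of Ref. [4] is uniform on $[-W,W]$. For a finite interval $I$, let $H_I$ be the open chain on $I$ and $U_I(t)=e^{-iH_It}$. We write $U_n$ when $I=[1-n,n]$. A uniform field commutes with $H$ and generates one-site rotations, so it does not affect entanglement.

Logarithms are natural, $\mathcal S$ is the von Neumann entropy, and $C,c$ denote positive constants. We use the LR bound in the following form [1,12]. If $O$ acts on one bond and $O'$ on any set at distance $d$ from it, then

$$\|[O(t),O']\|\le C\|O\|\|O'\|\,e^{c|t|-2d},\tag{2}$$

with constants independent of the fields and of the chain length. By averaging over unitaries on that set, $O(t)$ is within $C\|O\|e^{c|t|-2d}$ of an operator acting trivially there.

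*Calculation of the entangling capacity.* — Cut the chain between sites 0 and 1 into sides $A$ and $B$, and give the sides finite-dimensional ancillas $A'$ and $B'$. The entangling capacity [13] of a unitary $V$ on finitely many spins is

$$K^*(V)=\sup_\psi\big|\mathcal S_{BB'}(V\psi)-\mathcal S_{BB'}(\psi)\big|,$$

where the supremum runs over all ancillas and pure states. We define $K^0(V)\le K^*(V)$ by admitting only infinite-temperature states, meaning those whose marginal on $AB$ is maximally mixed. A statement about $K$ refers to both quantities.

The EE generated from any product state is at most $K^*$. The mean EE generated from a uniformly random element $\psi_z$ of a product basis is at most $K^0$, as one sees by taking $\psi\propto\sum_z|z\rangle_{A'}\psi_z|z\rangle_{B'}$.

We need three properties.

**(P1)** $K(V_1V_2)\le K(V_1)+K(V_2)$, $K(V^\dagger)=K(V)$, and $K(V_A\otimes V_B)=0$. For $K^0$ this uses that unitaries preserve the maximally mixed marginal. Idle spins do not change $K$, since each can be counted as an ancilla or paired with a new ancilla on its own side.

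**(P2)** Reassigning $m$ spins to the other side changes each entropy by at most $m\log2$, and hence $K$ by at most $2m\log2$. In particular, $K(V)\le2m\log2$ if $V$ acts on at most $m$ spins of one side.

**(P3)** Let $V$ be generated by $G_A(s)+G_B(s)+G(s)$, where $G_A,G_B$ are one-sided and $G$ acts on at most $m$ spins of one of the two sides. Then

$$K(V)\le\kappa m\int\|G(s)\|\,ds,\qquad\kappa=18\log2 .$$

This follows by the Trotter formula from the small incremental entangling theorem [14]. That theorem bounds the entangling rate of $G$, with any ancillas, by $18\|G\|\log d$, where $d$ is the smaller of the two dimensions on which $G$ acts.

**Lemma 1.** *For every $h\in\mathbb R^{\mathbb Z}$ the limit $K_h(t)=\lim_{I\uparrow\mathbb Z}K(U_I(t))$ exists, and*

$$|K_h(t)-K(U_n(t))|\le Ce^{ct-n}.\tag{3}$$

*It is continuous in $h$ in the product topology. With $(T^xh)_i=h_{i+x}$, it satisfies*

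$$K_h(t+s)\le K_h(t)+K_h(s),\qquad K_h(t)\le\kappa t,\qquad K_h(t)\le2|x|\log2+K_{T^xh}(t).\tag{4}$$

*Proof.* Attach one site to a side that has $r$ spins. This multiplies the evolution by a one-site rotation and by a unitary generated by the new bond in the interaction picture. By (2), that generator is one-sided up to an error of norm $Ce^{cs-2r}$. By (P1) and (P3), $K$ changes by at most $C(r+1)e^{ct-2r}$. Summing over $r\ge n$ on both sides proves convergence and (3).

Changing the fields by $\delta h$ multiplies $U_n(t)$ by a unitary whose generator has norm at most $\frac12\sum_{i=1-n}^n|\delta h_i|$. So $K(U_n(t))$ is continuous in $h$ by (P1) and (P3), and so is its uniform limit. The three inequalities in (4) follow from (P1), (P3) and (P2), respectively. ∎

*Entanglement velocity.* — Our main result identifies the long-time behavior of $K_h$ in a typical sample.

**Theorem 1.** *For every configuration $g$, the velocity*

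$$v(g)=\lim_{t\to\infty}\frac{K_g(t)}t=\inf_{t>0}\frac{K_g(t)}t$$

*exists. For every law $\mu$ and almost every sample $h$,*

$$v(h)=v(\Sigma):=\min_{g\in\Sigma^{\mathbb Z}}v(g).\tag{5}$$

*In particular, almost surely $v(\Sigma)\,t\le K_h(t)\le v(\Sigma)\,t+o(t)$, and the lower bound holds at all times.*

*Proof.* Move the cut to $x$, and divide $[0,t]$ into steps of length $\tau$ and a remainder. By (4),

$$K_h(t)\le2|x|\log2+\frac t\tau K_{T^xh}(\tau)+\kappa\tau .\tag{6}$$

Taking $x=0$ gives $\limsup_tK_h(t)/t\le\inf_\tau K_h(\tau)/\tau$, which proves the first statement. For general $x$, (6) gives $v(h)\le K_{T^xh}(\tau)/\tau$.

Every nonempty open cylinder in $\Sigma^{\mathbb Z}$ has positive probability. By independence, it almost surely contains a shift of $h$. There is a countable base of cylinders, so the shifts of $h$ are almost surely dense in $\Sigma^{\mathbb Z}$. Continuity now yields $v(h)\le K_g(\tau)/\tau$ for every $g\in\Sigma^{\mathbb Z}$ and every $\tau$. Hence $v(h)\le v(g)$. Since $h\in\Sigma^{\mathbb Z}$ almost surely, the minimum exists and is attained by $h$. ∎

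Inequality (6) is a rigorous form of the bottleneck constraint of Ref. [6]. The dependence on the support alone parallels Kotani's support theorem for random Schrödinger operators [15]. We write $v^*$ and $v^0$ for the velocities of $K^*$ and $K^0$.

**Corollary.** *Laws with equal supports have equal velocities, and enlarging the support cannot increase the velocity. For the box law, $v$ is nonincreasing in $W$. It is at most the velocity of the clean chain, and at most that of any periodic or quasiperiodic field with $|h_i|\le W$. For each of the two capacities there is a threshold $W_E$ such that $K_h(t)$ almost surely grows linearly for $W<W_E$ and sublinearly for $W>W_E$.*

This follows from (5) because the sets $[-W,W]^{\mathbb Z}$ increase with $W$. Theorem 3 shows that $W_E$ is finite.

*The slowest front.* — The entanglement velocity is expected to be bounded by the butterfly velocity of the same system [16]. Here it is bounded by the butterfly velocity of *every* allowed sample.

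Let $\|O\|_2^2$ be the normalized trace of $O^\dagger O$. In the infinite chain with fields $g$, define

$$C_{ij}(t)=\sum_{a,b}\|[S_i^a(t),S_j^b]\|_2^2,\qquad\Lambda_g(x,t)=\sum_{i\le-x}\sum_{j\ge1}C_{ij}(t).$$

The infinite-temperature OTOC of Ref. [4] is the term $a=b=z$. The front $X_g(\eta,t)$ is the least $x\ge0$ with $\Lambda_g(x,t)\le\eta$, and its velocity is

$$v_B(g)=\lim_{\eta\downarrow0}\liminf_{t\to\infty}X_g(\eta,t)/t .$$

**Theorem 2.** *For every $g\in\Sigma^{\mathbb Z}$, we have $v^0(\Sigma)\le(2\log2)\,v_B(g)$.*

Thus one sample with $|g_i|\le W_0$ and a sub-ballistic front forces $v^0=0$ for the box law at every $W\ge W_0$. Conversely, if $v^0>0$, the front is ballistic in all samples.

*Proof.* Take $V=U_n(t)$ with $n=\lceil2ct\rceil$, and let $\Lambda^{(n)}$ be the OTOC sum in this finite chain. For $i\ge-n/2$, Duhamel's formula and (2) show that the finite and infinite evolutions of $S_i^a$ differ by at most $Ce^{ct-n}$. For $i<-n/2$, (2) bounds the commutators by the same quantity. Hence $\Lambda^{(n)}\le\Lambda_g+o(1)$. Since $H$ is real in the $z$ basis, $C_{ij}(-t)=C_{ij}(t)$. We claim that

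$$K^0(V)\le2\log2\,(x+n\delta+1),\qquad\delta=\sqrt{\Lambda^{(n)}(x,t)} .\tag{7}$$

By (P2) we may assume $x<n$ and $\delta\le1$. Put $F=[1-n,-x]$. Let $\Pi_X$ be the average over conjugations by Pauli strings on a set $X$. Expansion in Pauli strings gives

$$\|(1-\Pi_X)O\|_2^2\le\tfrac12\sum_{i\in X}\sum_a\|[S_i^a,O]\|_2^2 .$$

For a uniformly random Pauli string $P$ on $F$, set $Q=VPV^\dagger$ and $\Delta=(1-\Pi_B)Q$. We have $\mathbb E_P\|[O,P]\|_2^2=2\|(1-\Pi_F)O\|_2^2$. Applying the last display twice,

$$\mathbb E_P\|\Delta\|_2^2\le\sum_{j\in B}\sum_b\|(1-\Pi_F)V^\dagger S_j^bV\|_2^2\le\delta^2 .$$

Let $\psi$ be an infinite-temperature state and $\psi'=V\psi$, so that $VP\psi=Q\psi'$. An observable $O$ on $BB'$ commutes with $\Pi_BQ$. For $\|O\|\le1$, therefore,

$$\big|\langle\psi'|Q^\dagger OQ-O|\psi'\rangle\big|=\big|\langle\psi'|Q^\dagger[O,\Delta]|\psi'\rangle\big|\le\|\Delta\psi'\|+\|\Delta^\dagger Q\psi'\|=2\|\Delta\|_2 .$$

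The last step uses the maximally mixed marginal.

Let $\rho$ be the marginal of $\psi$ on $ABB'$. Let $\omega$ and $\tilde\omega$ be the marginals on $BB'$ of $V\rho V^\dagger$ and $V(\Pi_F\rho)V^\dagger$. We have shown that $\frac12\|\omega-\tilde\omega\|_1\le\delta$, and the two states agree on $B'$. At trace distance $\delta$, conditional entropies $\mathcal S(B|B')$ differ by at most $2\delta\log\dim B+2\log2$ [17]. Thus

$$\mathcal S(\omega)\ge\mathcal S(\tilde\omega)-2\log2\,(n\delta+1).$$

Subadditivity and the Araki-Lieb inequality give

$$\mathcal S(\tilde\omega)\ge\mathcal S(\Pi_F\rho)-n\log2=\mathcal S(\rho_{(A\setminus F)BB'})-x\log2\ge\mathcal S(\rho_{BB'})-2x\log2 .$$

This bounds the decrease of the entropy. The same argument for $V^\dagger$ and $\psi'$ bounds its increase, which proves (7).

Now set $x=X_g(\eta,t)$ and use (3) and Theorem 1. Dividing by $t$ gives

$$v^0(\Sigma)\le2\log2\,\big[\liminf_tX_g(\eta,t)/t+2c\sqrt\eta\,\big].$$

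Let $\eta\downarrow0$. ∎

*Rare regions.* — We next show that slow samples exist.

**Theorem 3.**

*(a) If $\Sigma$ is unbounded, then $v^*(\Sigma)=0$. If $\mathbb P(|h_0|>y)\ge cy^{-a}$ for large $y$, with any $a>0$, then $\mathbb EK_h^*(t)=O(t^{a/(1+a)})$.*

*(b) There are absolute constants $w$ and $C$ with the following property. If $\mu$ has density at least $\varrho/w>0$ on some interval of length $w$, then for $t\ge2$*

$$\mathbb EK_h^*(t)\le C\,t^{1-\nu}\log^2t,\qquad\nu=\frac1{8+7\log(1/\varrho)} .\tag{8}$$

*Almost surely, $K_h^*(t)=O(t^{1-\nu}\log^4t)$. Gaussian fields of any variance $W^2>0$ satisfy this hypothesis, with $\nu\ge W^2/(8+w^2)$ for $W\le1$. For the box law, $W_E\le w/2$.*

Call an interval $J$ an *$\epsilon$-barrier* if there are a subinterval $M\subset J$ and a unitary $Y$ on $J$ such that, for every $I\supset J$,

$$Y^\dagger H_IY=H_l+H_r+\mathcal E .$$

The three terms are Hermitian and must satisfy the following conditions.

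- $H_l$ acts on $M$ and the sites to its left, and $H_r$ on $M$ and the sites to its right.
- Both commute with $S_i^z$ for every $i\in M$.
- $\mathcal E$ acts on $J$, and $\|\mathcal E\|\le\epsilon$.

**Lemma 2.** *If an $\epsilon$-barrier of $m$ sites lies in $[-x,x]$, $x\ge1$, then $K_h^*(t)\le C(x+m\epsilon t)$. If consecutive blocks of $m$ sites are $\epsilon$-barriers on independent events of probability at least $p$, then*

$$\mathbb EK_h^*(t)\le Cm\,(p^{-1}+\epsilon t).\tag{9}$$

*Proof.* Move the cut to the right end of $M$, at cost at most $2x\log2$. Give the right side a register $M'$, and define the isometry $\Theta|z\rangle_M=|z\rangle_M|z\rangle_{M'}$ in the $z$ basis. The operator $H_r$ depends on $M$ only through the $S_i^z$. Let $H_r'$ be obtained from it by replacing these with their copies on $M'$. Then

$$\Theta\,(H_l+H_r+\mathcal E)=(H_l+H_r'+\Theta\mathcal E\Theta^\dagger)\,\Theta .$$

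On the right-hand side, $H_l$ and $H_r'$ are one-sided. The last term has norm at most $\epsilon$ and acts on at most $m$ spins of the left side. By (P3), this evolution changes the entropy by at most $\kappa m\epsilon t$. By (P2), each of $Y$ and $\Theta$ changes it by at most $2m\log2$, at the initial and at the final time. Since $m\le3x$, the first claim follows. The first block that is a barrier has mean index at most $1/p$, which gives (9). ∎

*Proof of Theorem 3(a).* A large field acts as a weak link, as in Ref. [8]. Put

$$\Gamma=\frac1{2h_0}\big[S_0^+(S_{-1}^-+S_1^-)-\text{h.c.}\big],\qquad Y=e^{-\Gamma}.$$

Then $\|\Gamma\|\le1/|h_0|$. Also $[h_0S_0^z,\Gamma]=b$, where $b$ is the spin-flip part of the two bonds at site 0. Let $\tilde H$ collect all terms other than $h_0S_0^z$ that meet $\{-1,0,1\}$. Then $Y^\dagger H_IY=H_I-b+\mathcal E$, where

$$\mathcal E=\int_0^1\big(b-e^{s\Gamma}be^{-s\Gamma}\big)\,ds+e^\Gamma\tilde He^{-\Gamma}-\tilde H .$$

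The operator $H_I-b$ splits into left and right parts commuting with $S_0^z$. So $[-2,2]$ is an $\epsilon$-barrier with $M=\{0\}$ and

$$\epsilon=C\,(1+|h_{-1}|+|h_1|)/|h_0| .\tag{10}$$

Keep $|h_{\pm1}|$ below a fixed constant, which has positive probability, and require $|h_0|>y$. If $\Sigma$ is unbounded, (9) gives $v^*\le C/y$ for every $y$. Under the tail assumption it gives $\mathbb EK_h^*(t)\le C(y^a+t/y)$, and we choose $y=t^{1/(1+a)}$. ∎

For part (b) we use Theorem 1 of Ref. [9], in the following special case. On $L$ sites consider

$$\sum_i\theta_i\sigma_i^z+\sum_I(\gamma/2)^{|I|}W_I .$$

The $\theta_i$ are independent and uniform on $[0,1]$, and each $W_I$ is Hermitian, acts on the interval $I$, and has norm at most one. There are $\gamma_0,c_1,c_2>0$ such that, for $\gamma<\gamma_0$, the following holds with probability at least $\exp(-\gamma^{c_2}L)$. Some unitary $Y$ diagonalizes this Hamiltonian in the $z$ basis, and for every $O$ on an interval,

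$$Y^\dagger OY=\sum_{k\ge0}O_k,\qquad\|O_k\|\le\gamma^{c_1k}\|O\|,$$

where $O_k$ is supported within distance $k$ of that interval.

*Proof of Theorem 3(b).* Fix $\gamma<\min(\gamma_0,1)$ with $\gamma^{c_1}\le e^{-1}$, and put $w=6/\gamma^2$. After subtracting a uniform field, the interval in the hypothesis is $[0,w]$. For $h_i=w\theta_i$, the operator $(2/w)H_{[1,L]}$ has the form above, with $W_{\{i,i+1\}}=\frac43\mathbf S_i\cdot\mathbf S_{i+1}$. The law $\mu$ dominates $\varrho$ times the uniform law on $[0,w]$. So the unitary $Y$ exists with probability at least $(\varrho/e)^L$.

Take $L=7r$, $J=[0,L+1]$ and $M=[r+2,L-r-1]$. Truncating the series at $k=r$ and taking Hermitian parts costs at most $e^{-r}\|O\|$. We apply this in two places.

First, truncate $Y^\dagger S_1^aY$ and $Y^\dagger S_L^aY$ in the two bonds that join $[1,L]$ to the rest of the chain. The truncated bonds act on $[0,r+1]$ and $[L-r,L+1]$, and we assign them to $H_l$ and $H_r$.

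Second, $Y^\dagger H_{[1,L]}Y$ is diagonal. It therefore equals the sum of the diagonal parts of its conjugated local terms. Taking a diagonal part increases neither norms nor supports. After truncation we obtain diagonal terms on at most $2r+2$ consecutive sites each. None meets both $[1,r+1]$ and $[L-r,L]$, since that would need $5r$ sites. Assign those meeting $[1,r+1]$ to $H_l$, and the others to $H_r$.

The terms of $H_I$ outside $[1,L]$ are unchanged and go to their own side. Thus $J$ is a barrier with $\epsilon=Cre^{-r}$, with probability at least

$$(\varrho/e)^{7r}=e^{-(1/\nu-1)r}.$$

By (9),

$$\mathbb EK_h^*(t)\le Cr\big(e^{(1/\nu-1)r}+r\,t\,e^{-r}\big).$$

The choice $r=\lfloor\nu\log t\rfloor$ gives (8). If this $r$ is zero, then $t^\nu<e$ and (8) follows from $K_h^*(t)\le\kappa t$.

The bound of Lemma 2 is monotone in $t$. Markov's inequality and the Borel-Cantelli lemma at times $t=2^k$ therefore give the almost sure statement.

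For centered Gaussian fields we take

$$\varrho=w(2\pi W^2)^{-1/2}e^{-w^2/(8W^2)}.$$

Since $w>6$, we have $\log(1/\varrho)\le w^2/(8W^2)$ for $W\le1$, which gives the bound on $\nu$. The box law satisfies the hypothesis whenever $W\ge w/2$. ∎

*Light cone shape.* — Sublinear entanglement growth does not require a sublinear LR cone. To prove this we adapt the random dimer mechanism [18], whose effect on LR bounds for the XY chain was discussed in Ref. [19]. Let $\phi_j$ be independent and identically distributed with mean zero and variance $\sigma^2<\infty$. In (1), take

$$h_{2j}=0,\qquad h_{2j+1}=\phi_{j+1}-\phi_j .$$

**Theorem 4.** *Let $u=(1+4\sigma^2)^{-1/2}$. Almost surely, for every $0<u'<u$,*

$$\lim_{t\to\infty}\ \sup_{O,O'}\|[O'(t),O]\|=2,$$

*where $O$ and $O'$ have unit norm and act on finitely many sites $\le0$ and $\ge u't$, respectively. If in addition $\mathbb P(|\phi_0|>y)\ge cy^{-a}$ for large $y$, with $a>2$, then $\mathbb EK_h^*(t)=O(t^{a/(1+a)})$.*

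*Proof.* An odd site has $|h_{2j+1}|>y$ with probability at least $c'y^{-a}$, and its neighbors have zero field. These events are independent for sites six apart. Equations (9) and (10) then give the second claim.

For the first claim, consider one up spin in the all-down state. Up to a constant, its Hamiltonian is

$$(\mathfrak h\psi)(x)=\tfrac12[\psi(x+1)+\psi(x-1)]+h_x\psi(x).$$

Write $\psi(2j+1)=(-1)^jp_j$, $\psi(2j)=(-1)^jq_j$ and $z_j=(p_j,\,q_j-2\phi_jp_j)$. Substitution turns $\mathfrak h\psi=E\psi$ into

$$z_j=\big[1+E\,\mathsf A(\phi_j)+E^2\mathsf B(\phi_j)\big]z_{j-1},$$

$$\mathsf A(\phi)=\begin{pmatrix}4\phi&2\\-2-8\phi^2&-4\phi\end{pmatrix},\qquad\mathsf B(\phi)=\begin{pmatrix}-4&0\\8\phi&0\end{pmatrix}.$$

The mean $\bar{\mathsf A}$ has the eigenvector $(1,i/u)$, with eigenvalue $2i/u$.

Fix $R\ge3$ and take $E=\lambda/t$, with $\lambda$ bounded. By the strong law of large numbers, the product of these matrices over a block of length $\zeta t$ in $[-Rt,Rt]$ is $1+\lambda\zeta\bar{\mathsf A}+O(\zeta^2)+o(1)$. Partial products within a block are $1+O(\zeta)$. Multiply the blocks, and let $t\to\infty$ and then $\zeta\to0$. With matching initial data at the left end, we obtain solutions $\psi^{(\lambda)}$ satisfying

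$$z_j=e^{2i\lambda j/(ut)}\,(1,i/u)+o(1),$$

uniformly in $\lambda$ and $|j|\le Rt$.

For a smooth compactly supported $\hat f$, put $f(\xi)=\int\hat f(\lambda)e^{i\lambda\xi}d\lambda$ and

$$\psi_s=t^{-1/2}\int\hat f(\lambda)\,e^{-i\lambda s/t}\,\psi^{(\lambda)}\,d\lambda .$$

This solves $i\partial_s\psi_s=\mathfrak h\psi_s$ in the region considered. Note that $\mathbb E(1+|i/u+2\phi_0|^2)=2/u^2$. The strong law therefore shows that the weight of $\psi_s$ on $[\xi_1t,\xi_2t]$ equals

$$u^{-2}\int_{\xi_1}^{\xi_2}|f(\xi/u-s/t)|^2\,d\xi+o(1),\tag{11}$$

uniformly in $0\le s\le t$. Given $\delta>0$, choose $f$ so that this profile has total weight one at $s=0$, with all but $\delta^2$ of it in $(u'-u,0)$. At $s=t$ that part lies in $(u',u)$.

Let $\chi$ be a 1-Lipschitz function of $x/t$, equal to one on $[1-R,R-1]$ and zero outside $[-R,R]$. The commutator $[\mathfrak h,\chi]$ has norm at most $1/t$. For large $t$ it is supported where $R-2\le|x|/t\le R+1$. Duhamel's formula and (11) give

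$$\|e^{-i\mathfrak ht}\chi\psi_0-\chi\psi_t\|\le\delta$$

when first $R$ and then $t$ is taken large. Hence some normalized one-magnon state on $[-Rt,0]$ is found in $[u't,t]$ at time $t$ with probability $1-O(\delta)$.

Let $O$ be a unitary on $[-Rt,0]$ that creates this state from the all-down state. Let $O'$ be the parity of the number of up spins in $[u't,t]$. In the all-down state, $O^\dagger O'(t)O-O'(t)$ has expectation $-2+O(\delta)$. This holds in every sufficiently long chain, and $\delta$ is arbitrary. ∎

*Discussion.* — We showed that the asymptotic entanglement velocity of a random chain is that of its slowest allowed sample. The probabilities of the fields affect how quickly this velocity is approached, but not its value. In contrast, the signal speed found in Theorem 4 depends on the variance of the disorder and stays positive when the entanglement velocity is zero.

Linear EE growth is therefore not a general property of weakly disordered chains. For Gaussian fields of any variance, the EE exponent is strictly below one for every initial product state. A ballistic front and equal exponents, the two weak-disorder conclusions of Ref. [4], cannot both hold asymptotically for this law. This does not conflict with the data of Ref. [4], since the barriers we use are far too rare to appear in 31 sites at weak disorder. Theorem 3 establishes, for a microscopic Hamiltonian, the sublinear growth predicted in Ref. [6], and for power-law tails its bound has the predicted form $a/(1+a)$.

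Some questions remain open. We have not proved that $W_E>0$ for the box law. The lower bound in Theorem 1 concerns the capacities, so for a particular quench we obtain only upper bounds. The ballistic signal in Theorem 4 is measured in operator norm, and a ballistic lower bound on the infinite-temperature OTOC of a disordered Heisenberg chain is not proved here. Only Theorem 3(b), including the finiteness of $W_E$, relies on the localization theorem of Ref. [9].
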